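\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Thy}{Th}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
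\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Possible Patterns of Higher Kurepa Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which combinations of the Kurepa hypotheses $\KH(\theta,\lambda)$ are consistent with $\GCH$, both for pairs of regular cardinals and for pairs with a finite gap. In particular, the set of $m$ for which the Gap-$m$-Kurepa hypothesis fails can be any set of positive integers. The exact consistency strength is one inaccessible cardinal if this set is finite and nonempty, and infinitely many if it is infinite. We also answer two questions of Friedman and Golshani.
\end{abstract}

\maketitle

\section{Introduction}

Friedman and Golshani \cite{FG} showed that any one of the Gap-$n$-Kurepa hypotheses can fail while the others hold. We extend their theorem to arbitrary sets of gaps. The extension comes from a classification: under $\GCH$, one elementary implication is the only restriction on the Kurepa hypotheses with finite gaps, and also on those at regular cardinals.

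\begin{definition}
$(a)$ Let $\theta$ be an infinite cardinal and $I$ a set of infinite cardinals below $\theta$. Then $\KH(\theta,I)$ says that there is $\F\subseteq\Pow(\theta)$ with $|\F|\geq\theta^+$ such that, whenever $\lambda\in I$ and $x\in[\theta]^\lambda$, the trace $\F\res x=\{b\cap x:b\in\F\}$ has size at most $\lambda$.

$(b)$ We write $\KH(\theta,\lambda)$ if $I=\{\lambda\}$, and $\KH(\theta,{<}\theta)$ if $I$ consists of all infinite cardinals below $\theta$.

$(c)$ For $1\leq m<\omega$, the Gap-$m$-Kurepa hypothesis asserts $\KH(\lambda^{+m},\lambda)$ for every infinite $\lambda$.
\end{definition}

Note that $\KH(\theta,\emptyset)$ is always true. By work of Jensen, all the Gap-$m$-Kurepa hypotheses hold in $L$ (see \cite[Chapter VII]{Dev}). Silver \cite{Sil} forced the failure of $\KH(\aleph_1,\aleph_0)$ from an inaccessible cardinal. Our starting point is the following result.

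\begin{theorem}[Friedman--Golshani \cite{FG}]\label{FG}
For each $n\geq1$, an inaccessible cardinal is equiconsistent with $\GCH$ plus the statement that the Gap-$m$-Kurepa hypothesis fails exactly for $m=n$.
\end{theorem}

The hypotheses $\KH(\theta,I)$ are not entirely independent of one another. The next observation is due to Wu \cite{Wu} when $I$ is a singleton, and the proof in general is the same.

\begin{lemma}\label{constraint}
If $\lambda<\theta$ are infinite cardinals and $\KH(\theta,I)$ holds, then $\KH(\theta,I\cup\{\lambda\})$ or $\KH(\lambda,I\cap\lambda)$ holds.
\end{lemma}

\begin{proof}
If a witness $\F$ for $\KH(\theta,I)$ does not witness $\KH(\theta,I\cup\{\lambda\})$, then $|\F\res y|\geq\lambda^+$ for some $y\in[\theta]^\lambda$. A copy of $\F\res y$ on $\lambda$ witnesses $\KH(\lambda,I\cap\lambda)$.
\end{proof}

In particular, ``$\KH(\theta,\lambda)$ fails'' is a transitive relation between $\lambda$ and $\theta$. This excludes one of the eight truth assignments to $\KH(\aleph_1,\aleph_0)$, $\KH(\aleph_2,\aleph_0)$ and $\KH(\aleph_2,\aleph_1)$. Wu \cite{Wu} proved that the other seven are consistent relative to large cardinals. (Our $\KH(\theta,\lambda)$ is written $\KH(\lambda^+,\theta)$ there.)

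We prove three theorems. The first contains Theorem \ref{FG} as the case $A=\{n\}$.

\begin{theorem}\label{gaps}
Let $A$ be a nonempty set of positive integers. Put $k=1$ if $A$ is finite and $k=\omega$ otherwise. Then $(a)$ and $(b)$ are equiconsistent:

$(a)$ There are at least $k$ inaccessible cardinals.

$(b)$ $\GCH$ holds, and the Gap-$m$-Kurepa hypothesis fails if and only if $m\in A$.
\end{theorem}

The second describes all possibilities for the hypotheses $\KH(\aleph_n,I)$, $n<\omega$.

\begin{definition}
A pattern is a sequence $K=\langle K_n:n<\omega\rangle$ such that:

$(i)$ $K_n$ is a nonempty family of subsets of $n=\{0,\dots,n-1\}$, closed under subsets,

$(ii)$ if $I\in K_n$ and $j<n$, then $I\cup\{j\}\in K_n$ or $I\cap j\in K_j$.

For an infinite cardinal $\lambda$, define $K(\lambda)$ by
\[K(\lambda)_n=\{I\subseteq n:\KH(\lambda^{+n},\{\lambda^{+i}:i\in I\})\text{ holds}\}.\]
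\end{definition}

By Lemma \ref{constraint}, $K(\lambda)$ is always a pattern.

\begin{theorem}\label{patterns}
Let $K$ be a pattern, and let $k\leq\omega$ be the number of $n$ with $K_n\neq\Pow(n)$. Then $(a)$ and $(b)$ are equiconsistent:

$(a)$ There are at least $k$ inaccessible cardinals.

$(b)$ $\GCH$ holds, $K(\aleph_0)=K$, and $\KH(\theta,{<}\theta)$ holds for all regular $\theta>\aleph_\omega$.
\end{theorem}

The third is global. Classes are understood to be definable, with parameters, in the ground model.

\begin{theorem}\label{global}
Assume $\GCH$ and that there is a proper class of inaccessible cardinals.

$(1)$ Let $\prec$ be a transitive class relation on the ordinals, included in $<$. In some class generic extension satisfying $\ZFC+\GCH$, for all regular $\aleph_\beta<\aleph_\alpha$,
\[\KH(\aleph_\alpha,\aleph_\beta)\text{ fails}\iff\beta\prec\alpha.\]

$(2)$ Let a class function assign a pattern $K^\delta$ to every $\delta$ which is $0$ or a limit ordinal. In some class generic extension satisfying $\ZFC+\GCH$, we have $K(\aleph_\delta)=K^\delta$ for all such $\delta$.
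\end{theorem}

\begin{remark}
The parameters $A$ and $K$ may be arbitrary reals, and the equiconsistencies are proved in the following form. Every model of $\ZFC+\GCH+(a)$ containing the parameter has a class generic extension satisfying $\ZFC+(b)$, and $(b)$ implies that $(a)$ holds in $L$. One obtains $\GCH$ in the ground model by passing to $L[A]$ or $L[K]$.
\end{remark}

The following corollary answers the last two questions of \cite{FG} (Questions 4.6 and 4.7 in the arXiv version). The combination $\KH(\aleph_2,\aleph_0)+\neg\KH(\aleph_2,\aleph_1)$ occurs among the seven treated in \cite{Wu}.

\begin{corollary}\label{questions}
Let $n>1$. Each of the following, together with $\GCH$, is equiconsistent with an inaccessible cardinal:

$(1)$ $\KH(\aleph_n,\aleph_0)$ holds and $\KH(\aleph_n,\aleph_1)$ fails.

$(2)$ $\KH(\aleph_n,\aleph_i)$ holds for every $i<n$ and $\KH(\aleph_n,{<}\aleph_n)$ fails.
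\end{corollary}

One can also ask that the gaps in $A$ fail at every cardinal.

\begin{corollary}\label{semigroup}
Let $A$ be a nonempty set of positive integers, and consider the statement: for all infinite $\lambda$ and all $m\geq1$, $\KH(\lambda^{+m},\lambda)$ fails if and only if $m\in A$. If $A$ is not closed under addition, it is false. Otherwise, together with $\GCH$, it is equiconsistent with a proper class of inaccessible cardinals.
\end{corollary}

Our forcing is a variant of the usual one for adding a Kurepa tree. Its closure rests on keeping the generic branches apart, as in the forcing of K\"onig and Yoshinobu \cite{KY} for regressive Kurepa trees. The thinness condition we put on trees is a form of omitting Cantor subtrees, for which see \cite{Tod}. As in \cite{FG}, the desired families are added while an inaccessible is collapsed. The main new step is Lemma \ref{branch}. Silver's argument \cite{Sil} builds conditions along a full binary tree of height $\lambda$, and this conflicts with thinness at cardinals below $\lambda$. We build them instead along a tree obtained from $\KH(\lambda,I\cap\lambda)$, which is exactly the hypothesis that Lemma \ref{constraint} shows to be necessary.

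\section{Proof that Con$(a)$ yields Con$(b)$}

This section contains the forcing halves of the results above, including Theorem \ref{global}. We assume $\GCH$ throughout. A forcing is $\theta$-closed if descending sequences of length less than $\theta$ have lower bounds.

We first work at a single cardinal. Let $\theta$ be regular and uncountable, let $I$ be a set of infinite cardinals below $\theta$, and let $\kappa$ be either $\theta^{++}$ or an inaccessible cardinal above $\theta$.

A \emph{tree} is a set $T$ of transfinite sequences which is closed under initial segments, and $T_\alpha=\{t\in T:\lh(t)=\alpha\}$. To \emph{pad} a sequence to length $\beta$ is to extend it by zeros to that length.

\begin{definition}
Let $\delta>0$ be a limit ordinal and $\nu$ an infinite cardinal. A set $X$ accumulates at a sequence $t$ of length $\delta$ if $t\res\eta\in X$ for unboundedly many $\eta<\delta$. A set $C$ of sequences of length $\delta$ is $\nu$-thin if every set of size at most $\nu$ accumulates at no more than $\nu$ members of $C$. A tree is $I$-thin if each of its limit levels is $\nu$-thin for every $\nu\in I$.
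\end{definition}

The $\nu$-thin sets of sequences of length $\delta$ are closed under subsets and finite unions.

\begin{lemma}\label{trees}
$(a)$ If an $I$-thin tree $T\subseteq{}^{<\theta}\theta$ has $\theta^+$ branches of length $\theta$, then $\KH(\theta,I)$ holds.

$(b)$ If $\lambda$ is any infinite cardinal and $\KH(\lambda,J)$ holds, then there is a $J$-thin tree $S\subseteq{}^{\leq\lambda}2$ with $|S_\lambda|=\lambda^+$.
\end{lemma}

\begin{proof}
$(a)$ We have $|T|=\theta$. Regard the branches as subsets of $T$. Let $\nu\in I$ and $X\in[T]^\nu$, and let $X^*$ consist of the members of $X$ and the nodes of $T$ at which $X$ accumulates. The length of such a node is a limit point of $\{\lh(s):s\in X\}$, and there are at most $\nu$ such limit points. So $|X^*|\leq\nu$ by thinness. If a branch $b$ meets $X$, then $u=\bigcup(b\cap X)$ belongs to $b$, since $\theta$ is regular. Hence $u\in X^*$ and $b\cap X=\{s\in X:s\subseteq u\}$. Thus the branches have at most $\nu$ traces on $X$.

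$(b)$ Let $\F\subseteq{}^\lambda2$ be the set of characteristic functions of a witness of size $\lambda^+$, and let $S=\{f\res\alpha:f\in\F,\ \alpha\leq\lambda\}$. Let $\nu\in J$, let $\delta\leq\lambda$ be a limit ordinal, and let $X\subseteq S$ have size at most $\nu$. Choose $x\in[\lambda]^\nu$ containing the first point of difference of any two incomparable members of $X$. If $X$ accumulates at distinct $t,t'\in S_\delta$, then their first point of difference is in $x$. So extensions of $t$ and $t'$ in $\F$ have different restrictions to $x$, and there are at most $\nu$ such restrictions.
\end{proof}

Let $\QQ_I$ be the set of triples $q=(T^q,g^q,c^q)$ such that, for some ordinal $\beta=\hgt(q)<\theta$:
\begin{itemize}
\item $T^q\subseteq{}^{\leq\beta}\theta$ is a nonempty $I$-thin tree which contains the padding to length $\beta$ of each of its nodes,
\item $g^q$ is a one-to-one function from a subset of $\kappa$ of size less than $\theta$ into $T^q_\beta$,
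\item $c^q\in\Col(\theta,{<}\kappa)$, that is, $c^q$ is a partial function on $\kappa\times\theta$ of size less than $\theta$ with $c^q(\xi,\eta)<1+\xi$.
\end{itemize}
The levels of $T^q$ are allowed to have size $\theta$. Put $q'\leq q$ ($q'$ is stronger) if:
\begin{itemize}
\item $T^q=\{t\in T^{q'}:\lh(t)\leq\hgt(q)\}$,
\item $\dom g^q\subseteq\dom g^{q'}$, and $g^q(\xi)\subseteq g^{q'}(\xi)$ for all $\xi\in\dom g^q$,
\item $c^q\subseteq c^{q'}$.
\end{itemize}
For $\gamma<\kappa$ let $q\res\gamma=(T^q,g^q\res\gamma,c^q\res(\gamma\times\theta))$ and $\QQ_I\res\gamma=\{q\res\gamma:q\in\QQ_I\}$. If $T$ is the tree of a condition of height $\beta$, let
\[T^+=T\cup\{t\cat\eta:t\in T_\beta,\ \eta<\theta\}.\]
This is again the tree of a condition, as it has no new limit level.

\begin{lemma}\label{basic}
$(a)$ $\QQ_I$ and all the $\QQ_I\res\gamma$ are $\theta$-closed.

$(b)$ $\QQ_I$ has size $\kappa$ and is $\kappa$-Knaster.
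\end{lemma}

\begin{proof}
$(a)$ Let $\langle q_i:i<\delta\rangle$ be descending, where $\delta<\theta$ is a limit ordinal. If the heights are eventually constant, then the coordinatewise union of a final segment is a lower bound. Otherwise their supremum $\beta<\theta$ is a limit ordinal. Let $T^-=\bigcup_iT^{q_i}$, let $Z$ be the set of paddings to length $\beta$ of nodes of $T^-$, and let $c=\bigcup_ic^{q_i}$. For $\xi\in\bigcup_i\dom g^{q_i}$ let
\[g(\xi)=\bigcup\{g^{q_i}(\xi):i<\delta,\ \xi\in\dom g^{q_i}\}.\]
Then $g$ is one-to-one, and all proper initial segments of members of $Z\cup\ran g$ are in $T^-$.

We check that $Z$ and $\ran g$ are $\nu$-thin for every infinite $\nu$. If $X$ accumulates at $z\in Z$, then $z$ is the padding of a member of $X$. This takes care of $Z$. For $\xi\in\dom g$ let $i(\xi)$ be least with $\xi\in\dom g^{q_{i(\xi)}}$, and consider the set
\[\{g(\xi)\res\eta:\hgt(q_{i(\xi)})\leq\eta<\beta\}.\]
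These sets are pairwise disjoint. Indeed, if the sets for $\xi$ and $\xi'$ meet and $i=\max(i(\xi),i(\xi'))$, then $g^{q_i}(\xi)=g^{q_i}(\xi')$, so $\xi=\xi'$. A set which accumulates at $g(\xi)$ meets the set for $\xi$. Hence $\ran g$ is $\nu$-thin.

We have shown the following, which will be used again.
\begin{itemize}
\item[$(*)$] Let $C\supseteq\ran g$ be a set of sequences of length $\beta$ whose proper initial segments lie in $T^-$. If $C$ is $\nu$-thin for all $\nu\in I$, then $(T^-\cup Z\cup C,g,c)$ is a condition below every $q_i$. The set $C=\ran g$ has these properties.
\end{itemize}
If all $q_i$ are in $\QQ_I\res\gamma$, then so are the lower bounds we have described.

$(b)$ There are at most $2^\theta<\kappa$ trees, and $\mu^{<\theta}<\kappa$ for all $\mu<\kappa$. So $|\QQ_I|=\kappa$. By the $\Delta$-system lemma, among any $\kappa$ conditions there are $\kappa$ many with the same tree $T$, any two of which, say $q$ and $q'$, are such that $g=g^q\cup g^{q'}$ and $c=c^q\cup c^{q'}$ are functions. Take a one-to-one map $\ell:\dom g\to\theta$ and let $g'(\xi)=g(\xi)\cat\ell(\xi)$. Then $(T^+,g',c)$ extends $q$ and $q'$.
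\end{proof}

Call an indexed family $\langle q_e:e\in E\rangle$ of conditions \emph{$\gamma$-separated} if the map $(e,\xi)\mapsto g^{q_e}(\xi)$, defined for $e\in E$ and $\xi\in\dom g^{q_e}\setminus\gamma$, is one-to-one.

\begin{lemma}\label{lift}
Suppose that $u\in\QQ_I\res\gamma$, $|E|<\theta$, and $u\leq q_e\res\gamma$ for all $e\in E$. Then there are $u'\leq u$ in $\QQ_I\res\gamma$ of height $\hgt(u)+1$ and a $\gamma$-separated family of conditions $q'_e\leq q_e$ with $q'_e\res\gamma=u'$ for all $e\in E$.
\end{lemma}

\begin{proof}
Let $u'=((T^u)^+,g',c^u)$, where $g'(\xi)=g^u(\xi)\cat0$. Assign distinct nonzero ordinals $\ell(e,\xi)<\theta$ to the pairs with $e\in E$ and $\xi\in\dom g^{q_e}\setminus\gamma$. The condition $q'_e$ has tree $(T^u)^+$ and third coordinate $c^u\cup c^{q_e}$. Its second coordinate agrees with $g'$ below $\gamma$. Its value at $\xi\in\dom g^{q_e}\setminus\gamma$ is obtained by padding $g^{q_e}(\xi)$ to length $\hgt(u)$ and appending $\ell(e,\xi)$.
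\end{proof}

The case $|E|=1$ shows that $q\mapsto q\res\gamma$ is a projection. So if $H$ is $\QQ_I$-generic, then $H\res\gamma=\{q\res\gamma:q\in H\}=H\cap(\QQ_I\res\gamma)$ is $\QQ_I\res\gamma$-generic.

\begin{lemma}\label{branch}
Let $\lambda<\theta$ be an infinite cardinal such that $\lambda\notin I$ and $\KH(\lambda,I\cap\lambda)$ holds. Let $\PP$ be $\theta$-closed, let $G\times H$ be $\PP\times\QQ_I$-generic over $V$, and let $\gamma<\kappa$. Suppose that $\Lambda\in V[G\times(H\res\gamma)]$ assigns to each $x\in[\theta]^\lambda$ a set $\Lambda(x)\subseteq\Pow(x)$ of size at most $\lambda$. If $b\in V[G\times H]$ is a subset of $\theta$ and $b\cap x\in\Lambda(x)$ for all $x\in[\theta]^\lambda$, then $b\in V[G\times(H\res\gamma)]$.
\end{lemma}

\begin{proof}
Let $\RR=\PP\times\QQ_I$ and $\BB=\PP\times(\QQ_I\res\gamma)$, and define $\pi:\RR\to\BB$ by $\pi(p,q)=(p,q\res\gamma)$. Both forcings are $\theta$-closed. For conditions $r\in\RR$, the notations $g^r$ and $\hgt(r)$ and the term $\gamma$-separated refer to the $\QQ_I$-coordinates. Lemma \ref{lift} holds for $\pi$: give all the new conditions the $\PP$-coordinate of $u$.

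Suppose the lemma fails. Fix a $\BB$-name $\dot\Lambda$, forced by every condition to be a function as in the statement, an $\RR$-name $\dot b$, and $r_*\in\RR$ forcing that $\dot b\subseteq\theta$ is not in the $\BB$-extension and that $\dot b\cap x\in\dot\Lambda(x)$ for all $x\in[\theta]^\lambda$. We work in $V$.

\begin{claim}\label{split}
Let $r\leq r_*$, and let $u\leq\pi(r)$ be in $\BB$. There are $\zeta<\theta$, conditions $r^0,r^1\leq r$, and $v\in\BB$ below $u$, $\pi(r^0)$ and $\pi(r^1)$, such that $r^0\Vdash\zeta\notin\dot b$ and $r^1\Vdash\zeta\in\dot b$.
\end{claim}

\begin{proof}
Since $\pi$ is a projection, we can take an $\RR$-generic $\Gamma$ with $r\in\Gamma$ and $u\in\pi[\Gamma]$. Let $b^*$ be the set of $\zeta<\theta$ such that some $r'\leq r$ with $\pi(r')\in\pi[\Gamma]$ forces $\zeta\in\dot b$. Then $\dot b^\Gamma\subseteq b^*$. Also $b^*\in V[\pi[\Gamma]]$, so there is $\zeta\in b^*\setminus\dot b^\Gamma$. Let $r^1$ witness $\zeta\in b^*$, and let $r^0\leq r$ be a member of $\Gamma$ forcing $\zeta\notin\dot b$. The filter $\pi[\Gamma]$ contains a suitable $v$.
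\end{proof}

By Lemma \ref{trees}$(b)$, fix an $(I\cap\lambda)$-thin tree $S\subseteq{}^{\leq\lambda}2$ with $|S_\lambda|=\lambda^+$. By $\GCH$, $|S\setminus S_\lambda|\leq\lambda$. In fact $S$ is $I$-thin, because $\lambda\notin I$ and $|S|\leq\nu$ for every $\nu>\lambda$.

By recursion on $\alpha\leq\lambda$ we construct $u_\alpha\in\BB$ and conditions $r_s\leq r_*$ for $s\in S_\alpha$, together with ordinals $\zeta_s<\theta$ for $s\in S\setminus S_\lambda$, so that:
\begin{enumerate}
\item[(i)] $\pi(r_s)=u_\alpha$ for $s\in S_\alpha$, and $r_t\leq r_s$ when $s\subseteq t$,
\item[(ii)] the sequence of heights $\beta_\alpha=\hgt(u_\alpha)$ is strictly increasing and continuous,
\item[(iii)] $\langle r_s:s\in S_\alpha\rangle$ is $\gamma$-separated,
\item[(iv)] $r_{s\cat0}\Vdash\zeta_s\notin\dot b$ if $s\cat0\in S$, and $r_{s\cat1}\Vdash\zeta_s\in\dot b$ if $s\cat1\in S$.
\end{enumerate}
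Begin with $r_\emptyset=r_*$ and $u_0=\pi(r_*)$.

\smallskip
\noindent\textbf{Case 1.} Successor stage $\alpha+1$.

Go through the at most $\lambda$ members of $S_\alpha$ in turn, building a descending sequence in $\BB$ below $u_\alpha$ and taking lower bounds at limits. At the turn of $s$, apply Claim \ref{split} to $r_s$ and the current member of $\BB$. This gives $\zeta_s$, conditions $r^0_s,r^1_s\leq r_s$, and the next member of $\BB$. Let $v$ be a lower bound for the whole sequence, so that $v\leq\pi(r^j_s)$ for all $s\in S_\alpha$ and $j<2$. Apply Lemma \ref{lift} to $v$ and $\langle r^j_s:s\cat j\in S_{\alpha+1}\rangle$ to obtain $u_{\alpha+1}$ and the conditions $r_{s\cat j}\leq r^j_s$.

\smallskip
\noindent\textbf{Case 2.} Limit stage $\delta\leq\lambda$.

Let $\beta=\sup_{\alpha<\delta}\beta_\alpha<\theta$, and let $p$ be a lower bound for the $\PP$-coordinates of the $u_\alpha$, $\alpha<\delta$. For $s\in S_\delta$, apply the construction in the proof of Lemma \ref{basic}$(a)$ to the $\QQ_I$-coordinates of $\langle r_{s\res\alpha}:\alpha<\delta\rangle$. It gives $T^-$, $Z$, $g_s$ and $c_s$. By (i), none of $T^-$, $Z$, $g_s\res\gamma$ and $c_s\res(\gamma\times\theta)$ depends on $s$. Put $C=\bigcup_{s\in S_\delta}\ran g_s$.

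\begin{claim}\label{thin}
$C$ is $\nu$-thin for every $\nu\in I$.
\end{claim}

\begin{proof}
The set $\ran(g_s\res\gamma)$ is independent of $s$ and is $\nu$-thin by $(*)$. So we need only consider the sequences $g_s(\xi)$ with $\xi\geq\gamma$.

Let $|X|\leq\nu$. We may assume that $X$ consists of sequences with lengths in $[\beta_0,\beta)$. By (ii), each $y\in X$ determines $\alpha(y)<\delta$ with $\beta_{\alpha(y)}\leq\lh(y)<\beta_{\alpha(y)+1}$. By (iii), there is at most one pair $(s_y,\xi_y)$ such that
\[s_y\in S_{\alpha(y)},\qquad \xi_y\geq\gamma,\qquad g^{r_{s_y}}(\xi_y)=y\res\beta_{\alpha(y)}.\]
Let $Y$ be the set of all the $s_y$, and $\Xi$ the set of all the $\xi_y$. Both have size at most $\nu$.

Suppose that $X$ accumulates at $g_s(\xi)$, where $s\in S_\delta$ and $\xi\geq\gamma$. Fix $\alpha_0<\delta$ with $\xi\in\dom g^{r_{s\res\alpha_0}}$. If $y\in X$ is an initial segment of $g_s(\xi)$ of length at least $\beta_{\alpha_0}$, then $(s_y,\xi_y)=(s\res\alpha(y),\xi)$. For such $y$ the ordinals $\alpha(y)$ are unbounded in $\delta$. Hence $\xi\in\Xi$ and $Y$ accumulates at $s$. Since $S$ is $I$-thin, there are at most $\nu$ such pairs $(s,\xi)$.
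\end{proof}

By $(*)$ and Claim \ref{thin}, $r_s=(p,(T^-\cup Z\cup C,g_s,c_s))$ is a condition below every $r_{s\res\alpha}$, $\alpha<\delta$. These conditions have a common projection $u_\delta$, of height $\beta$. For (iii), let $(s,\xi)\neq(s',\xi')$, where $\xi\in\dom g_s\setminus\gamma$ and $\xi'\in\dom g_{s'}\setminus\gamma$. For all large $\alpha<\delta$, the pairs $(s\res\alpha,\xi)$ and $(s'\res\alpha,\xi')$ are distinct and (iii) applies to them. So $g_s(\xi)\neq g_{s'}(\xi')$. This completes the recursion.

\smallskip
Choose $x\in[\theta]^\lambda$ containing all the $\zeta_s$. Since $\BB$ is $\theta$-closed, there are $v\leq u_\lambda$ in $\BB$ and a set $\Lambda_0\in V$ of size at most $\lambda$ such that $v\Vdash\dot\Lambda(x)=\Lambda_0$. For each $f\in S_\lambda$, use Lemma \ref{lift} and the closure of $\RR$ to find $r'_f\leq r_f$ with $\pi(r'_f)\leq v$ which forces a value $b_f$ for $\dot b\cap x$. Then $b_f\in\Lambda_0$. If $f\neq f'$ and $s$ is their longest common initial segment, then $b_f$ and $b_{f'}$ disagree at $\zeta_s$, by (iv). So $|\Lambda_0|\geq\lambda^+$, a contradiction.
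\end{proof}

\begin{lemma}\label{step}
Let $I_0,\dots,I_{d-1}$ be sets of infinite cardinals below $\theta$, where $1\leq d<\omega$. Then $\prod_{l<d}\QQ_{I_l}$ is $\theta$-closed, $\kappa$-c.c.\ and of size $\kappa$, and it forces the following.

$(a)$ $\kappa=\theta^+$ and $\GCH$ holds.

$(b)$ $\KH(\theta,I_l)$ holds for every $l<d$.

$(c)$ $\KH(\theta,J)$ fails, provided that in $V$ the cardinal $\kappa$ is inaccessible and for each $l<d$ there is $\lambda_l\in J\setminus I_l$ such that $\KH(\lambda_l,I_l\cap\lambda_l)$ holds.
\end{lemma}

\begin{proof}
The properties of the forcing follow from Lemma \ref{basic}. Let $\prod_{l<d}H_l$ be generic.

$(a)$ The third coordinates collapse every ordinal below $\kappa$ to size at most $\theta$. Closure preserves $\GCH$ below $\theta$, and counting nice names gives it from $\theta$ on.

$(b)$ Let $T=\bigcup_{q\in H_l}T^q$. Each level of $T$ is a level of a condition, and every subset of $T$ of size less than $\theta$ is in $V$. So $T$ is $I_l$-thin in the extension. Passing from $T^q$ to $(T^q)^+$, we can raise the height of $q$ and add any given $\xi<\kappa$ to $\dom g^q$. By closure, we can raise the height beyond any given ordinal below $\theta$. Hence, by density, the sequences $\bigcup\{g^q(\xi):q\in H_l,\ \xi\in\dom g^q\}$, $\xi<\kappa$, are branches of length $\theta$. They are distinct because each $g^q$ is one-to-one. Now apply Lemma \ref{trees}$(a)$ in the extension.

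$(c)$ Suppose that $\F$ witnesses $\KH(\theta,J)$, and let $\Lambda(x)=\F\res x$ for $x\in\bigcup_{l<d}[\theta]^{\lambda_l}$. By closure, the domain of $\Lambda$ and each of its values lie in $V$. The domain has size $\theta$. Fix a name for $\Lambda$, and for each $x$ a maximal antichain deciding its value at $x$. By the $\kappa$-c.c., there is $\gamma<\kappa$ such that all these antichains lie in $\prod_l(\QQ_{I_l}\res\gamma)$. For $l\leq d$ put
\[W_l=V\Big[\prod_{i<l}H_i\times\prod_{l\leq i<d}(H_i\res\gamma)\Big].\]
Then $\Lambda\in W_0$. For $l<d$, apply Lemma \ref{branch} to $I_l$ and $\lambda_l$, with
\[\PP=\prod_{i<l}\QQ_{I_i}\times\prod_{l<i<d}(\QQ_{I_i}\res\gamma).\]
It gives $\F\cap W_{l+1}\subseteq W_l$. Hence $\F\subseteq W_0$. But $W_0$ is an extension by a forcing of size less than the inaccessible $\kappa$, so it has fewer than $\kappa$ subsets of $\theta$. This contradicts $|\F|\geq\theta^+=\kappa$.
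\end{proof}

The next lemma shows that later stages of an iteration do not undo this work.

\begin{lemma}\label{absolute}
Let $W\subseteq W'$ be transitive models of $\ZFC+\GCH$ with the same subsets of a regular cardinal $\theta$. Then $\KH(\theta,J)$ holds in $W$ if and only if it holds in $W'$.
\end{lemma}

\begin{proof}
The models have the same $H(\theta^+)$ and the same $\theta^+$, so a witness in $W$ is a witness in $W'$. Let $\F$ be a witness in $W'$. The function $\Lambda(x)=\F\res x$ on $\bigcup_{\lambda\in J}[\theta]^\lambda$ belongs to $H(\theta^+)$, hence to $W$. The family of all $b\subseteq\theta$ with $b\cap x\in\Lambda(x)$ for every $x\in\dom\Lambda$ is in $W$ and includes $\F$. It is therefore a witness in $W$.
\end{proof}

We now let $\theta$ vary. For a set $I$ of ordinals, write $\aleph[I]=\{\aleph_\beta:\beta\in I\}$.

\begin{lemma}\label{iteration}
Let a class function assign to each $\alpha>0$ a finite nonempty family $\I_\alpha$ of subsets of $\alpha$. Call $\alpha>0$ active if the full set $\alpha$ is not in $\I_\alpha$. Suppose that either there is a proper class of inaccessibles, or all active ordinals are finite and there are at least as many inaccessibles as active ordinals. Then some class generic extension satisfies $\ZFC+\GCH$ and the following, for every $\alpha>0$ with $\aleph_\alpha$ regular.

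$(a)$ $\KH(\aleph_\alpha,\aleph[I])$ holds for all $I\in\I_\alpha$.

$(b)$ Let $J\subseteq\alpha$. Suppose that for each $I\in\I_\alpha$ there is $\beta\in J\setminus I$ such that either $I\cap\beta=\emptyset$, or $\aleph_\beta$ is regular and $I\cap\beta$ is included in a member of $\I_\beta$. Then $\KH(\aleph_\alpha,\aleph[J])$ fails.
\end{lemma}

\begin{proof}
In $V$, define a continuous increasing sequence of cardinals by $\theta_0=\omega$, $\theta_1=\omega_1$ and, for $\alpha>0$,
\[\theta_{\alpha+1}=\begin{cases}
\theta_\alpha^+&\text{if $\theta_\alpha$ is singular,}\\
\theta_\alpha^{++}&\text{if $\theta_\alpha$ is regular, $\alpha$ not active,}\\
\text{the least inaccessible}>\theta_\alpha&\text{if $\theta_\alpha$ is regular, $\alpha$ active.}
\end{cases}\]
The hypothesis supplies enough inaccessibles. If $\alpha$ is a limit and $\theta_\alpha$ is regular, then $\alpha=\theta_\alpha$ is inaccessible.

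Define an iteration $\langle\PP_\alpha\rangle$, with direct limits at those limit stages $\alpha$ where $\theta_\alpha$ is regular and inverse limits at the others. Write $W_\alpha$ for the $\PP_\alpha$-extension. Stage $\alpha$ is trivial if $\alpha=0$ or $\theta_\alpha$ is singular. Otherwise it is $\prod_{I\in\I_\alpha}\QQ_{\aleph[I]}$, defined in $W_\alpha$ with $\theta=\theta_\alpha$ and $\kappa=\theta_{\alpha+1}$. We check by induction on $\alpha\geq1$ that:
\begin{itemize}
\item $\PP_\alpha$ has a dense subset of size at most $\theta_\alpha$ if $\theta_\alpha$ is regular, and at most $\theta_\alpha^+$ otherwise,
\item $W_\alpha$ satisfies $\GCH$, and $\aleph_\beta=\theta_\beta$ there for all $\beta\leq\alpha$,
\item $\PP_\alpha$ preserves the regularity of all regular cardinals $\geq\theta_\alpha$.
\end{itemize}
The size bounds follow by counting names, using $\GCH$ in $V$. At a nontrivial stage $\alpha$, they ensure that $\theta_{\alpha+1}$ is still $\theta_\alpha^{++}$, or still inaccessible, in $W_\alpha$. So the successor step follows from Lemma \ref{step}.

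After a successor stage $\beta$, all iterands are $\theta_\beta$-closed, and direct limits are taken only at inaccessibles above the size of $\PP_\beta$. By the usual factor and closure lemmas (\cite{Bau}, \cite[Chapter 21]{Jech}), every later $W_\alpha$ is a $\theta_\beta$-closed extension of $W_\beta$.

Let $\alpha$ be a limit and $\mu=\theta_\alpha$. Every sequence of ordinals of length less than $\mu$ in $W_\alpha$ lies in some $W_\beta$, $\beta<\alpha$. Hence $\mu=\aleph_\alpha$ in $W_\alpha$, $\GCH$ holds below $\mu$, and no regular cardinal $\geq\mu$ of $V$ acquires cofinality less than $\mu$. So $\mu$ stays regular if it was regular, and $\mu^+$ stays regular if $\mu$ is singular. In the singular case we also get $2^\mu=\mu^{\cf\mu}=\mu^+$ in $W_\alpha$, since each $W_\beta$ has only $\mu^+$ functions from $\cf\mu$ to $\mu$. The remaining cardinals and instances of $\GCH$ are preserved by the size bound.

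The union of the $\PP_\alpha$ is a reverse Easton iteration with increasingly closed tails, so it preserves $\ZFC$ (see \cite[Chapter 2]{Fri}). The final model has the same subsets of $\theta_\alpha$ as $W_{\alpha+1}$. Thus it satisfies $\GCH$, its $\aleph_\alpha$ is $\theta_\alpha$, and this cardinal is regular just when it is regular in $V$. Part $(a)$ follows from Lemmas \ref{step}$(b)$ and \ref{absolute}.

The hypothesis of $(b)$ implies that $\alpha$ is active, so $\theta_{\alpha+1}$ is inaccessible in $W_\alpha$. For $I$ and $\beta$ as in $(b)$, $\KH(\aleph_\beta,\aleph[I\cap\beta])$ holds in $W_\alpha$. Indeed, it is either trivial, or was forced at stage $\beta$ and then preserved by Lemma \ref{absolute}. So $(b)$ follows from Lemmas \ref{step}$(c)$ and \ref{absolute}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
$(1)$ Let $I_\alpha=\{\beta<\alpha:\beta\not\prec\alpha\}$, and apply Lemma \ref{iteration} with $\I_\alpha=\{I_\alpha\}$. Let $\aleph_\beta<\aleph_\alpha$ be regular in the extension. If $\beta\not\prec\alpha$, then $\KH(\aleph_\alpha,\aleph_\beta)$ holds by part $(a)$ of the lemma. If $\beta\prec\alpha$, then transitivity gives $I_\alpha\cap\beta\subseteq I_\beta$, so part $(b)$ applies to $J=\{\beta\}$.

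$(2)$ Write $\alpha>0$ as $\delta+n$, where $\delta$ is $0$ or a limit and $n<\omega$. If $K^\delta_n=\Pow(n)$, as is always the case for $n=0$, let $\I_\alpha=\{\alpha\}$. Otherwise let $\I_\alpha$ consist of the sets $\delta+I=\{\delta+i:i\in I\}$ for $I$ maximal in $K^\delta_n$. Apply Lemma \ref{iteration}. By part $(a)$, $K^\delta_n\subseteq K(\aleph_\delta)_n$.

Suppose that $J\subseteq n$ is not in $K^\delta_n$. For each maximal $I\in K^\delta_n$, choose $j\in J\setminus I$. Then $I\cup\{j\}\notin K^\delta_n$, so $I\cap j\in K^\delta_j$. If $j=0$, then $(\delta+I)\cap(\delta+j)$ is empty. If $j>0$, then $\aleph_{\delta+j}$ is regular and this set is included in a member of $\I_{\delta+j}$. By part $(b)$, $J\notin K(\aleph_\delta)_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patterns}, from $(a)$ to $(b)$]
Use the preceding construction with $K^0=K$, and with $K^\delta_n=\Pow(n)$ for all limit $\delta$ and all $n$. The active ordinals are exactly the $n<\omega$ with $K_n\neq\Pow(n)$, so $k$ inaccessibles suffice in Lemma \ref{iteration}. For $\alpha\geq\omega$ we have $\I_\alpha=\{\alpha\}$, which gives $\KH(\aleph_\alpha,{<}\aleph_\alpha)$ when $\aleph_\alpha$ is regular.
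\end{proof}

\begin{proof}[Proof of the forcing halves of Theorem \ref{gaps} and the corollaries]
If $\prec$ is a transitive relation on $\omega$ included in $<$, let
\[K^\prec_n=\Pow(\{i<n:i\not\prec n\}).\]
This is a pattern. Indeed, let $I\in K^\prec_n$ and $j<n$. If $j\not\prec n$, then $I\cup\{j\}\in K^\prec_n$. If $j\prec n$, then $I\cap j\in K^\prec_j$ by transitivity.

For Theorem \ref{gaps} with $A$ finite, let $n=\max A$ and let $\prec$ consist of the pairs $n-m\prec n$ for $m\in A$. With $A$ infinite, let it consist of the pairs $0\prec m$ for $m\in A$. Both relations are vacuously transitive, and in the first case only one level of $K^\prec$ is not a full power set. In the model of Theorem \ref{patterns} for $K^\prec$, $\KH(\lambda^{+m},\lambda)$ fails exactly when $\lambda=\aleph_i$ for some $i<\omega$ with $i\prec i+m$. Such an $i$ exists if and only if $m\in A$.

For Corollary \ref{questions}$(1)$, apply Theorem \ref{patterns} to $K^\prec$, where $\prec$ has the single pair $1\prec n$. For $(2)$, let $K_n$ consist of all proper subsets of $n$, and let $K_m=\Pow(m)$ for $m\neq n$. This is a pattern, since every $K_j$ with $j<n$ is a full power set.

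For Corollary \ref{semigroup}, put $i\prec n$ if $n-i\in A$. This relation is transitive exactly when $A$ is closed under addition. If it is not transitive, Lemma \ref{constraint} refutes the statement. If it is, apply Theorem \ref{global}$(2)$ with $K^\delta=K^\prec$ for every $\delta$.
\end{proof}

\section{Proof that Con$(b)$ yields Con$(a)$}

Lemma 3.1 of \cite{FG} treats the failure of $\KH(\theta,\lambda)$ for a single $\lambda$. We need a lower bound from the weaker assumption that $\KH(\theta,{<}\theta)$ fails. The proof is a variant of Jensen's condensation argument, which is also the basis of \cite[Section 3]{FG}.

\begin{lemma}\label{lower}
Let $\theta$ be regular and uncountable, with $2^{<\theta}=\theta$. If $\KH(\theta,{<}\theta)$ fails, then $\theta$ is Mahlo in $L$ or $\theta^+$ is inaccessible in $L$.
\end{lemma}

\begin{proof}
Suppose that neither conclusion holds. Then $\theta^+=(\rho^+)^L$ for some $\rho$ of cardinality $\theta$. Choose $X\subseteq\theta$ coding all bounded subsets of $\theta$ and a well-ordering of $\theta$ of type $\rho$. The model $L[X]$ has the same bounded subsets of $\theta$ as $V$, and the same cardinals up to and including $\theta^+$. So a witness for $\KH(\theta,{<}\theta)$ in $L[X]$ is a witness in $V$, and we may assume $V=L[X]$. Then $H(\theta)=L_\theta[X]$ and $H(\theta^+)=L_{\theta^+}[X]$.

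Let $\mathfrak A=(H(\theta^+),\in,X)$. For $Y\subseteq\theta$, the set $\Hull(Y)$ of elements definable in $\mathfrak A$ from parameters in $Y$ is an elementary submodel of $\mathfrak A$. Put
\begin{align*}
\Thy(\alpha)&=\{(\varphi,a):a\in{}^{<\omega}\alpha,\ \mathfrak A\models\varphi[a]\},\\
D&=\{\alpha<\theta:\Hull(\alpha)\cap\theta=\alpha\},\\
t&=\{(\alpha,\Thy(\alpha)):\alpha\in D\}.
\end{align*}
Then $D$ is club in $\theta$ and $t\subseteq H(\theta)$. Since $\theta$ is not Mahlo in $L$, there is a club in $\theta$ of ordinals singular in $L$. By elementarity one such club is in $\Hull(\emptyset)$, and it then includes $D$. So every member of $D$ is singular in $L$.

For infinite $x\subseteq H(\theta)$ of size less than $\theta$, let $M_x$ be the least elementary submodel of $(H(\theta),\in,X)$ which contains $x$, every member of $x$, and every limit point of $\{\alpha<\theta:\exists y\ (\alpha,y)\in x\}$. Then $|M_x|=|x|$. Let
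\[\F=\{b\subseteq H(\theta):b\cap x\in M_x\text{ for all such }x\}.\]
Since $|H(\theta)|=\theta$ and $|\F\res x|\leq|x|$, it is enough to show that $|\F|>\theta$.

\begin{claim}\label{member}
$t\in\F$.
\end{claim}

\begin{proof}
Fix $x$, and let $M=M_x$ and $E=\dom(t\cap x)$. If $E$ is finite, then $t\cap x$ is a finite subset of $M$ and so belongs to $M$. Otherwise let $\delta$ be the largest limit point of $E$. Then $\delta\in D\cap M$, the set $E\setminus\delta$ is finite, and $\alpha,\Thy(\alpha)\in M$ for all $\alpha\in E$.

It suffices to show that $\Thy(\delta)\in M$. Indeed, for $\alpha<\delta$, the theory $\Thy(\delta)$ records whether every ordinal below $\theta$ definable from parameters in $\alpha$ is less than $\alpha$. So $D\cap\delta$ and $t\res\delta$ are definable from $\Thy(\delta)$ in $H(\theta)$. Moreover $t\cap x$ is the union of $(t\res\delta)\cap x$ and a finite subset of $x$.

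Let $N=\Hull(M\cap\delta)$. We first check that $N\cap\theta=M\cap\delta$. Let $\xi<\theta$ be defined in $\mathfrak A$ from a finite sequence $a$ of members of $M\cap\delta$. Choose $\alpha\in E\cap\delta$ above the entries of $a$. Then $\xi<\alpha$, because $\alpha\in D$. So $\xi$ is definable from $a$ and $\Thy(\alpha)$, and hence $\xi\in M\cap\delta$.

Let $\sigma:M\to\bar M$ be the transitive collapse, and let $\varepsilon$ be the height of $\bar M$. Put $\bar\delta=\sigma(\delta)$ and $\bar X=\sigma(X\cap\delta)$. The collapse of $N$ agrees with $\sigma$ on $M\cap\delta$ and sends $\theta$ to $\bar\delta$. By condensation, its image is $\mathfrak B=(L_\beta[\bar X],\in,\bar X)$ for some $\beta$. The ordinal $\bar\delta$ is regular in $\mathfrak B$. On the other hand $\delta$ is singular in $L_\theta$, so $\bar\delta$ is singular in $L_\varepsilon$. Therefore $\beta<\varepsilon$.

Now $\bar M$ is a transitive model of set theory without the power set axiom, and it contains $\beta$ and $\bar X$. So it contains $\mathfrak B$, and also
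\[\bar\Sigma=\{(\varphi,a):a\in{}^{<\omega}\bar\delta,\ \mathfrak B\models\varphi[a]\}.\]
Let $\Sigma=\sigma^{-1}(\bar\Sigma)\in M$. It is a set of pairs $(\varphi,a)$ with $a\in{}^{<\omega}\delta$. For $a\in{}^{<\omega}(M\cap\delta)$ we have
\[(\varphi,a)\in\Sigma\iff\mathfrak B\models\varphi[\sigma(a)]\iff\mathfrak A\models\varphi[a].\]
Let $\alpha\in E\cap\delta$. The restriction of $\Sigma$ to parameters from $\alpha$ and the set $\Thy(\alpha)$ both belong to $M$, and they have the same members in $M$. By elementarity they are equal. Since $E\cap\delta$ is cofinal in $\delta$, we get $\Thy(\delta)=\Sigma\in M$.
\end{proof}

Suppose that $|\F|\leq\theta$. Then $\F$ is an element of $\mathfrak A$, definable without parameters. So $\Hull(\emptyset)$ contains a map from $\theta$ onto $\F$. By Claim \ref{member}, $t\in\Hull(\alpha)$ for some $\alpha<\theta$. Let $\alpha'$ be the least member of $D=\dom t$ above $\alpha$. It is definable from $t$ and $\alpha$, so $\alpha'\in\Hull(\alpha')\cap\theta=\alpha'$, which is absurd.
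\end{proof}

We can now finish the proofs of the equiconsistencies. Assume $\GCH$, let $k\leq\omega$, and suppose that $\KH(\theta,{<}\theta)$ fails for at least $k$ successor cardinals $\theta$. If one of them is Mahlo in $L$, then $L$ has infinitely many inaccessibles. Otherwise all their successors are inaccessible in $L$, by Lemma \ref{lower}. In both cases $L$ has at least $k$ inaccessibles.

This applies to Theorem \ref{patterns}$(b)$, since $K(\aleph_0)_n\neq\Pow(n)$ means that $\KH(\aleph_n,{<}\aleph_n)$ fails. It applies with $k=1$ to Corollary \ref{questions}.

In Theorem \ref{gaps}$(b)$, each $m\in A$ gives a cardinal $\theta=\lambda^{+m}$ at which $\KH(\theta,{<}\theta)$ fails. A given cardinal has the form $\lambda^{+m}$ for only finitely many $m$. So there are infinitely many such $\theta$ when $A$ is infinite, and at least one in any case.

Finally, the statement in Corollary \ref{semigroup} makes $\KH(\theta,{<}\theta)$ fail for a proper class of successor cardinals. Under $\GCH$, Lemma \ref{lower} then gives a proper class of inaccessibles in $L$.

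\section{Open problems}

Theorem \ref{global} leaves out the pairs with an infinite gap in which one of the cardinals is singular. Further restrictions apply when the larger cardinal is singular (see \cite{Gol,Wu}). For example, Wu shows that $\KH(\aleph_\omega,\aleph_n)$ is provable for $n\geq3$. When only the smaller cardinal is singular, Lemma \ref{branch} still applies, but our iteration does not arrange its hypothesis.

\begin{question}
Does Theorem \ref{global}$(1)$ remain true if $\aleph_\beta$ is allowed to be singular?
\end{question}

The proof of Lemma \ref{step}$(c)$ removes the factors of a finite product one at a time. This suffices for finite gaps. At $\aleph_{\omega+1}$ one may want to add infinitely many families with different thinness requirements.

\begin{question}
Which subsets of $\Pow(\omega)$ can equal $\{I\subseteq\omega:\KH(\aleph_{\omega+1},\aleph[I])\}$ in a model of $\GCH$?
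\end{question}

\end{document}
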